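# Convergence and Renormalization of the Frame Sums of Affine Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen and Pedersen iterated a Fourier frame under a dual pair of affine systems. Their frame bounds deteriorate geometrically unless a certain finite matrix has orthogonal columns. They left open when the renormalized frame sums converge, and when these sums are comparable with the squared $L^2$-norm for the limiting fractal measure. For a tight initial frame we prove, in every dimension, that the sums converge for all bounded continuous functions if and only if the digit expansions give orthogonal exponentials for the dual fractal measure. Otherwise the sums grow exponentially along a subsequence for some function. The condition is decidable, and it is strictly weaker than orthogonality of the columns. In dimension one it is also equivalent to the two-sided estimate. In dimension two it is not, and in each dimension $d\ge3$ the validity of the two-sided estimate is undecidable.

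## 1. Introduction

Write $e(s)=e^{2\pi is}$ and $e_\lambda(x)=e(\lambda\cdot x)$. Fix a set $\Omega\subset\mathbb R^d$ of finite positive measure, with normalized Lebesgue measure $\mu_0$. Let $\Lambda\subset\mathbb R^d$ and $0<a\le A<\infty$ satisfy
$$
a\|f\|_{\mu_0}^2\le\sum_{\lambda\in\Lambda}\bigl|\widehat{f\,d\mu_0}(\lambda)\bigr|^2\le A\|f\|_{\mu_0}^2,\qquad f\in L^2(\mu_0),\tag{1.1}
$$
where $\widehat{f\,d\mu_0}(\lambda)=\int \bar e_\lambda f\,d\mu_0$. Thus $(\Omega,\Lambda)$ is a *generalized spectral pair*. It is *tight* if $a=A$.

For $E\subset\mathbb R^d$ put $E^\circ=\{s:s\cdot E\subset\mathbb Z\}$. The group $K=\Lambda^\circ$ is discrete [JoPe, Lemma 1.1]. Let $R$ be an expansive matrix with transpose $S$, and let $B,L\subset\mathbb R^d$ be finite sets with $N=|B|\ge2$ and $M=|L|$. We work under the standing assumptions of [JoPe, Section 3.1]:

- (i) the matrix $\mathcal M=(e(\ell\cdot b))_{\ell\in L,\,b\in B}$ has rank $N$;
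- (ii) $RK\subset K$;
- (iii) $B\subset K$;
- (iv) $SL\subset K^\circ$;
- (v) the elements of $L$ are distinct modulo $K^\circ$.

We call such data a *system*. With $\sigma_b(x)=R^{-1}(x+b)$ and $\Lambda_0=\Lambda$, the iteration is
$$
\mu_{n+1}=\frac1N\sum_{b\in B}\mu_n\circ\sigma_b^{-1},\qquad \Lambda_{n+1}=S(\Lambda_n+L).\tag{1.2}
$$
The measures $\mu_n$ converge weakly to a self-affine measure $\mu$. We study the sums
$$
Q_n(f)=\Bigl(\frac NM\Bigr)^n\sum_{\lambda\in\Lambda_n}\bigl|\widehat{f\,d\mu_n}(\lambda)\bigr|^2,\tag{1.3}
$$
which Jorgensen and Pedersen introduced as a discrete counterpart of Strichartz's Fourier asymptotics [Str].

Let $\alpha\le1\le\beta$ be the extreme eigenvalues of $M^{-1}\mathcal M^*\mathcal M$. In the normalization (1.3), their main estimate [JoPe, Theorem 3.1.5] reads
$$
a\alpha^n\|f\|_{\mu_n}^2\le Q_n(f)\le A\beta^n\|f\|_{\mu_n}^2.\tag{1.4}
$$
When $\alpha=\beta$ one can pass to the limit [JoPe, Proposition 3.2.1 and Corollary 3.2.2]. When $\alpha<\beta$, their paper leaves three questions. The first is when $\lim Q_n(f)$ exists. The second is whether some normalization makes the sums comparable with $\|f\|_\mu^2$. The third is the range of validity of the Gårding-type estimate
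$$
\liminf_{n\to\infty}Q_n(f)\ge\epsilon\|f\|_\mu^2\qquad\text{for some }\epsilon>0\text{ and all }f\in C_b(\mathbb R^d).\tag{1.5}
$$
Their introduction associates (1.5) with condition (i), but their proof requires $\alpha=\beta$.

Product bounds of the type (1.4) recur in later work; see [DHW, Proposition 3.11], [LaWa] and [DHL, Proposition 3.2]. The last two papers keep the products bounded by using factors that tend to $1$. For the middle-third Cantor measure, infinite subsets of geometric progressions $\{3^nk\}$ of integers are not Bessel spectra [DHSW, Proposition 3.10], and it is now known that this measure has no Fourier frame [dDLT], [FSW]. Frames for $\mu$ itself pose a different problem, however: the same measure arises from a system with $\alpha=\beta$ [JoPe, Examples 3.2.3(iv)]. We know of no earlier characterization of the systems for which (1.3) converges.

Our answer involves the *dual measure* $\nu$, the distribution of $\sum_{j\ge0}S^{-j}\ell_j$ with the $\ell_j$ independent and uniform in $L$. Put $B_n=B+RB+\dots+R^{n-1}B$, and consider the condition
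$$
\text{for every }n,\text{ the functions }e_k,\ k\in B_n,\text{ are orthonormal in }L^2(\nu).\tag{O}
$$

The main result, Theorem 3.1.3, is the following dichotomy, valid in all dimensions. If (O) fails, then $Q_n(f)$ grows exponentially along a subsequence for some $f\in C_b$. If (O) holds, there is a bounded positive operator $G$ on $L^2(\mu)$ such that, for all $f\in C_b$,
$$
a\langle f,Gf\rangle_\mu\le\liminf_{n\to\infty} Q_n(f)\le\limsup_{n\to\infty} Q_n(f)\le A\langle f,Gf\rangle_\mu .\tag{1.6}
$$
So, *for a tight initial pair, the limit exists for every $f\in C_b$ if and only if* (O) *holds*. Condition (O) is decidable (Proposition 2.3.3). It is strictly weaker than $\alpha=\beta$, and tightness cannot be omitted (Examples 3.5.1).

For the second question we allow any normalization and use few test functions. Call the system *renormalizable* if there are $c_n>0$ and $0<k\le k'<\infty$ such that
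$$
k\|f\|_\mu^2\le\liminf_{n\to\infty} c_nQ_n(f)\le\limsup_{n\to\infty} c_nQ_n(f)\le k'\|f\|_\mu^2\tag{1.7}
$$
for every $f$ in the linear span of the $e_t$, $t\in\mathbb R^d$. This happens exactly when (O) holds and $G$ is invertible (Theorem 3.2.1). For $d=1$ it is equivalent to (O) alone, and then the exponent $n$ in (1.4) can be replaced by an explicit constant. For $M=N$ it is equivalent to $\alpha=\beta$.

In every dimension, (O) gives uniform two-sided bounds once $\Lambda_n$ is replaced by a fixed finite union of its translates (Proposition 2.3.2). One might therefore expect (O) to imply renormalizability in general. We disprove this for $d=2$. For each $d\ge3$ we show that no algorithm decides renormalizability, or (1.5), even among systems satisfying (O) (Theorems 3.4.1 and 3.4.2). We do not settle decidability for $d=2$, and we do not classify (1.5) in the absence of (O).

## 2. The Finite Stages of the Iteration

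### 2.1 Gram matrices

Inner products are linear in the second variable. For a word $x=x_1\dots x_n\in B^n$ put
$$
\pi x=\sum_{j=1}^nR^{-j}x_j,\qquad \kappa x=R^n\pi x,\qquad \sigma_x(s)=\pi x+R^{-n}s .
$$
By (iv), $L\cdot RK\subset\mathbb Z$. By (i), the elements of $B$ are therefore distinct modulo $RK$, and $\kappa:B^n\to B_n$ is a bijection.

We use the following facts from [JoPe, Lemma 3.1.1]. The sets $\sigma_x\Omega$, $x\in B^n$, are disjoint up to null sets. The set $L_n=SL+\dots+S^nL$ has $M^n$ elements. Finally, $\Lambda_m\subset K^\circ$, and the sum $\Lambda_{n+m}=L_n+S^n\Lambda_m$ is direct.

For an expansive integer matrix and incongruent digits, distinct first-level pieces of the attractor meet in $\mu$-null sets [DHL, Theorem 1.6]. Applying this in the span of $K$, we identify $\mu$ with the uniform Bernoulli measure on $B^{\mathbb N}$.

Define
$$
m_L(z)=\frac1M\sum_{\ell\in L}e(\ell\cdot z),\qquad \varphi(z)=\int e(t\cdot z)\,d\nu(t)=\prod_{j\ge0}m_L(R^{-j}z).
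$$
For $x,y\in B^n$ and $z=\pi x-\pi y$, set
$$
G_n(x,y)=\prod_{j=1}^nm_L(R^jz)=M^{-n}\sum_{\lambda\in L_n}e(\lambda\cdot z).\tag{2.1}
$$
The matrix $G_n$ is positive semidefinite with diagonal entries $1$. Its extreme eigenvalues are denoted by $\alpha_n\le1\le\beta_n$, so that $\alpha_1=\alpha$ and $\beta_1=\beta$. We put $G_0=1$. The product formulas give
$$
\varphi(\kappa x-\kappa y)=G_n(x,y)\,\varphi(\pi x-\pi y).\tag{2.2}
$$
Condition (O) says that (2.2) vanishes whenever $x\ne y$.

Call $x,y\in B^n$ *linked* if $G_n(x,y)\ne0$. Since $m_L$ is $RK$-periodic,
$$
G_{n+m}(xw,yw)=G_n(x,y),\qquad w\in B^m.\tag{2.3}
$$
For the same reason, linked words remain linked when the first $i$ letters of each are deleted. By (2.3), $\alpha_n$ is nonincreasing and $\beta_n$ is nondecreasing.

For a function $f$, a probability measure $\eta$ and $\lambda\in L_n$, let $v_f(s)=(f(\sigma_xs))_{x\in B^n}$ and
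$$
I_n(f,\eta)=N^{-n}\int\langle v_f,G_nv_f\rangle\,d\eta,\qquad
T_\lambda f(s)=N^{-n}\sum_{x\in B^n}f(\sigma_xs)\,e(-\lambda\cdot\sigma_xs).
$$
We also let $G_n$ act on $L^2(\mu)=L^2(B^{\mathbb N})$ through the first $n$ letters. Then $I_n(f,\mu)=\langle f,G_nf\rangle_\mu$.

**Lemma 2.1.1.** *We have*
$$
Q_{n+m}(f)=\Bigl(\frac NM\Bigr)^n\sum_{\lambda\in L_n}Q_m(T_\lambda f),\qquad
I_n(f,\eta)=\Bigl(\frac NM\Bigr)^n\sum_{\lambda\in L_n}\|T_\lambda f\|_\eta^2,\tag{2.4}
$$
*and hence*
$$
aI_n(f,\mu_0)\le Q_n(f)\le AI_n(f,\mu_0).\tag{2.5}
$$
*The optimal lower and upper bounds of $Q_n$ on $L^2(\mu_n)$ lie in $[a\alpha_n,A\alpha_n]$ and $[a\beta_n,A\beta_n]$, respectively.*

*Proof.* For $\xi\in\Lambda_m$ we have $\xi\cdot\kappa x\in\mathbb Z$. Hence the transform of $f\,d\mu_{n+m}$ at $\lambda+S^n\xi$ equals that of $T_\lambda f\,d\mu_m$ at $\xi$. This is the first identity. The second follows by expanding the square and using (2.1). Taking $m=0$ and applying (1.1) gives (2.5). Finally, $f\mapsto N^{-n/2}v_f$ is unitary from $L^2(\mu_n)$ onto $L^2(\mu_0;\mathbb C^{B^n})$. ∎

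### 2.2 Failure of orthogonality

A tensor-power argument, in the manner of Riesz products, turns one nonzero inner product into exponential growth.

**Lemma 2.2.1.** *Suppose that* (O) *fails. There are $q\ge1$ and $\theta>1$ such that, for every $n=jq$, some $v\in\mathbb C^{B^n}$ with all $|v_x|=1$ satisfies $\langle v,G_nv\rangle\ge\theta^jN^n$.*

*Proof.* For $v\in\mathbb C^{B^n}$ write $P_v(t)=\sum_xv_xe(-t\cdot\kappa x)$. Suppose that orthogonality fails on $B_p$. On the torus $\{v\in\mathbb C^{B^p}:|v_x|=1\}$, the function $N^{-p}\int|P_v|^2d\nu$ is then nonconstant, and its mean is $1$. Choose a point $w$ of this torus for which $h=N^{-p}|P_w|^2$ has $\int h\,d\nu>1$.

Let $h_q(\ell_0,\dots,\ell_{q-1})$ be the minimum of $h(\sum_{i\ge0}S^{-i}\ell_i)$ over $\ell_q,\ell_{q+1},\dots$. By uniform continuity, we can fix $q>p$ so that the mean $\theta$ of $h_q$ exceeds $1$. The function $h$ is $K^\circ$-periodic, and modulo $K^\circ$ multiplication by $S$ shifts the sequence $(\ell_i)$. Independence therefore gives
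$$
\int\prod_{i=0}^{j-1}h(S^{iq}t)\,d\nu(t)\ge\theta^j .
$$

Let $w_0,\dots,w_{j-1}\in\{\pm1\}^{B^{q-p}}$ have independent uniform entries. The product
$$
\prod_{i=0}^{j-1}P_w(S^{iq}t)\,P_{w_i}(S^{iq+p}t)
$$
has the form $P_v$, where $v\in\mathbb C^{B^n}$ has entries of modulus one. The expectation of $|P_{w_i}(t)|^2$ is $N^{q-p}$ for every $t$. So, for some choice of signs,
$$
\int|P_v|^2d\nu\ge\theta^jN^n.\tag{2.6}
$$
By (2.2), the left side equals $\int\langle v^t,G_nv^t\rangle\,d\nu(t)$, where $v^t_x=e(-t\cdot\pi x)v_x$. One of the vectors $v^t$ is as required. ∎

Inequality (2.6) also gives the following statement.

**Corollary 2.2.2.** *If $0\in B$, then $\{e_k:k\in\bigcup_nB_n\}$ is a Bessel sequence in $L^2(\nu)$ only if it is orthonormal.*

### 2.3 Orthogonality and translation

Fix $\delta>0$ such that $\varphi(z)\ne0$ for $|z|<\delta$. The points $\pi x$, over all finite words $x$, form a bounded set. Partition it into $J$ sets of diameter less than $\delta$. Also fix $r\ge1$ such that $|R^{-r}(\pi x-\pi y)|<\delta$ for all words $x,y$. For $z=\pi x-\pi y$ we then have
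$$
\varphi(z)=0\iff\prod_{j=0}^{r-1}m_L(R^{-j}z)=0.\tag{2.7}
$$

**Lemma 2.3.1.** *Assume* (O). *Distinct words $x,y\in B^n$ with $|\pi x-\pi y|<\delta$ are not linked. A set of pairwise linked words has at most $J$ elements, and $\beta_n\le J$ for all $n$.*

*Proof.* The first assertion follows from (2.2), and it implies the second. Split a vector as $v=v_1+\dots+v_J$ according to the partition. Then $\|G_n^{1/2}v_i\|=\|v_i\|$, so $\|G_n^{1/2}v\|\le\sum\|v_i\|\le\sqrt J\,\|v\|$. ∎

**Proposition 2.3.2.** *Assume* (O), *and let $F=S^{-r}L_r$. For all $n$ and all $f\in L^2(\mu_n)$,*
$$
a\|f\|_{\mu_n}^2\le\frac1{|F|}\Bigl(\frac NM\Bigr)^n\sum_{t\in F}\sum_{\lambda\in\Lambda_n}\bigl|\widehat{f\,d\mu_n}(\lambda+t)\bigr|^2\le A\|f\|_{\mu_n}^2 .
$$

*Proof.* The product in (2.7) is the average of $e(t\cdot z)$ over $t\in F$. By (2.2), the average of $e(t\cdot(\pi x-\pi y))G_n(x,y)$ is thus $0$ for $x\ne y$ and $1$ for $x=y$. Hence the average of $I_n(\bar e_tf,\mu_0)$ is $\|f\|^2_{\mu_n}$. Apply (2.5). ∎

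We shall use Mann's theorem [Man] twice, in this form: *if a sum of at most $M$ roots of unity vanishes and no nonempty proper subsum vanishes, then the ratio of any two of its terms is an $M!$-th root of unity.* The descending chain in the next proof is a device from the verification of polynomial invariants [MOS].

**Proposition 2.3.3.** *For systems with $K=\mathbb Z^d$, there is an algorithm that decides* (O) *from $(R,B,L)$.*

*Proof.* The numbers $\delta$ and $r$ can be chosen effectively. Consider trajectories
$$
z_1\in(B-B)\setminus\{0\},\qquad z_{j+1}=R^{-1}z_j+k_{j+1},\quad k_{j+1}\in B-B .
$$
They consist of rational points of a computable ball. By (2.2), (2.3) and (2.7), condition (O) says that every finite trajectory, continued by $r$ steps with $k=0$, meets a zero of $m_L$.

By Mann's theorem, the rational zeros of $m_L$ in the ball are the rational points in the ball of a computable finite union $Z$ of rational affine subspaces. To find $Z$, list the partitions of $L$ into blocks. Within each block, list the finitely many possible values $(\ell-\ell')\cdot z\in\frac1{M!}\mathbb Z$ that make the block sum vanish.

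Let $Y_i$ be the set of points from which every trajectory of at most $i$ steps, continued by $r$ zero steps, meets $Z$. Then
$$
Y_0=\bigcup_{j=0}^rR^jZ,\qquad Y_{i+1}=Y_0\cap\Bigl(Z\cup\bigcap_{k\in B-B}R(Y_i-k)\Bigr).
$$
These sets form a decreasing, computable sequence of finite unions of rational affine subspaces. By the descending chain condition for algebraic sets, $Y_{i+1}=Y_i$ for some $i$. This can be detected by linear algebra, and the sequence is constant from then on. Condition (O) is equivalent to $(B-B)\setminus\{0\}\subset Y_i$. ∎

### 2.4 Systems in one dimension

When $d=1$ we may rescale so that $K=\mathbb Z$.

**Theorem 2.4.1.** *Let $d=1$, $K=\mathbb Z$ and $n_0=\lfloor\log_2(|R|\operatorname{diam}L)\rfloor$. Then* (O) *holds if and only if $G_{n_0+1}=G_{n_0}\otimes I$. In that case $G_n=G_{n_0}\otimes I$ for all $n\ge n_0$, and for every $n$*
$$
a\alpha^{n_0}\|f\|_{\mu_n}^2\le Q_n(f)\le A\beta^{n_0}\|f\|_{\mu_n}^2 .\tag{2.8}
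$$

*Proof.* Assume (O), and let $x,y\in B^n$ be linked with $x_n\ne y_n$. Put $k=\kappa x-\kappa y$, so that $R\nmid k$. Since $\varphi(k)=0$, we have $m_L(R^{-j}k)=0$ for some $j$. Since $x$ and $y$ are linked, $j\ge n$.

Some prime $p$ divides $R$ to a higher power than it divides $k$. The order of $\zeta=e(R^{-j-1}k)$ is then divisible by $p^{j+1}$, so $\zeta$ has degree at least $2^j$ over $\mathbb Q$. But $\sum_\ell\zeta^{R\ell}=0$, so this degree is at most $|R|\operatorname{diam}L$. Hence $n\le n_0$. With (2.3), this gives $G_n=G_{n_0}\otimes I$ for $n\ge n_0$.

Conversely, suppose that $G_{n_0+1}=G_{n_0}\otimes I$, and let $x\ne y$ in $B^n$. Take any $u\in B^{n_0}$. After their common suffix is removed, $ux$ and $uy$ end in unlinked words of length $n_0+1$. So $ux$ and $uy$ are not linked. Since $\kappa(ux)-\kappa(uy)=\kappa x-\kappa y$, formula (2.2) gives (O).

For (2.8), note that in any dimension (2.1) yields
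$$
G_{n+1}=V^*(I_L\otimes G_n)V,\qquad V^*V=G_1\otimes I,\tag{2.9}
$$
where $(Vv)(\ell,y)=M^{-1/2}\sum_{b\in B}e(-\ell\cdot(b+\pi y))\,v_{by}$. Hence $\alpha_n\ge\alpha^n$ and $\beta_n\le\beta^n$. Use this for $n\le n_0$, and apply Lemma 2.1.1. ∎

## 3. The Passage to the Fractal Limit

### 3.1 Existence of the limit

For $d\ge2$ the matrices $G_n$ need not stabilize under (O), as Theorem 3.4.1 will show. We prove instead that they eventually change only on words with atypical statistics.

Assume (O) in the next two lemmas. By Lemma 2.3.1 there is a set $\mathcal C$ of pairwise linked words whose cardinality is maximal over all lengths. Let $p\ge1$ be the length of its words, and fix $w\in\mathcal C$. This word plays the part of a magic word in symbolic dynamics; compare [LiMa, Section 9.1]. Put
$$
\Delta=[K:RK],\qquad D=M!\,\Delta^p.
$$

Given $x,y\in B^n$, put $z=\pi x-\pi y$. Call $j\in\{1,\dots,n\}$ *exceptional* if, for some $\ell,\ell'\in L$,
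$$
(\ell-\ell')\cdot R^jz\in D^{-1}\mathbb Z\setminus\mathbb Z .\tag{3.1}
$$

**Lemma 3.1.1.** *The number of exceptional indices is $o(n)$, uniformly in $x,y\in B^n$.*

*Proof.* Fix $\ell,\ell'$. Suppose that (3.1) holds along a progression $j,j+q,\dots$ of length $D^d+d$. For $i\ge0$, let $b_i\in\mathbb R/\mathbb Z$ be the class of $(\ell-\ell')\cdot R^{j+iq}z$.

The Cayley–Hamilton theorem for $R^q$ on $K$ shows that $(b_i)$ satisfies a monic integer recurrence of order $d$. Since $b_0,\dots,b_{d-1}$ lie in $D^{-1}\mathbb Z/\mathbb Z$, so do all the $b_i$. The vectors $(b_i,\dots,b_{i+d-1})$ thus form an orbit of an endomorphism of a group of order $D^d$. This orbit reaches zero, because $R^{j+iq}z\in RK$ when $j+iq>n$. It must do so within $D^d$ steps. Hence $b_{D^d}=0$, contrary to (3.1).

By Szemerédi's theorem [Sze], a subset of $\{1,\dots,n\}$ containing no progression of a given length has $o(n)$ elements. Sum over the pairs $\ell,\ell'$. ∎

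**Lemma 3.1.2.** *If $x,y\in B^n$ are linked and $x_n\ne y_n$, then $w$ occurs only $o(n)$ times in $x$, uniformly in $x$ and $y$.*

*Proof.* By Lemma 3.1.1 it is enough to prove the following: if $x_{i+1}\dots x_{i+p}=w$ and $i+p<n$, then one of $i+1,\dots,i+p$ is exceptional. Deleting the first $i$ letters preserves linking, and it preserves the numbers in (3.1) modulo $1$ after a shift of the index. So we may assume that $x=wx'$ with $x'$ nonempty.

The words $ux'$, $u\in\mathcal C$, are pairwise linked by (2.3), and each differs from $y$ in its last letter. By maximality of $\mathcal C$, some $ux'$ is not linked to $y$. Put $z'=\pi u-\pi w\in R^{-p}K$. Then
$$
m_L(R^j(z+z'))=0\tag{3.2}
$$
for some $1\le j\le n$. For $j>p$ the left side equals $m_L(R^jz)$, which is nonzero. Hence $j\le p$.

Partition $L$ into blocks that give minimal vanishing subsums of (3.2). For $\ell,\ell'$ in the same block, Mann's theorem gives
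$$
M!\,(\ell-\ell')\cdot R^j(z+z')\in\mathbb Z.
$$
Also $\Delta^pR^jz'\in RK$. Therefore $D(\ell-\ell')\cdot R^jz\in\mathbb Z$.

If $j$ were not exceptional, $e(\ell\cdot R^jz)$ would be constant on each block. Dividing each block sum by this constant and adding the results would give $m_L(R^jz')=0$. This is impossible, since $G_p(u,w)\ne0$. ∎

**Theorem 3.1.3.** *Consider a system in any dimension.*

(a) *If* (O) *holds, then $G_n$ converges strongly on $L^2(\mu)$ to an operator $G$ with $0\le G\le J$, and* (1.6) *holds for every $f\in C_b(\mathbb R^d)$. If the support of $f$ has diameter less than $\delta$, then $\langle f,Gf\rangle_\mu=\|f\|_\mu^2$.*

(b) *If* (O) *fails, there are $f\in C_b(\mathbb R^d)$ and $\gamma>1$ with $\limsup\gamma^{-n}Q_n(f)=\infty$.*

*In particular, $Q_n(f)$ is bounded for every $f\in C_b$ if and only if* (O) *holds. If $a=A$, then $Q_n(f)$ has a finite limit for every $f\in C_b$ if and only if* (O) *holds.*

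*Proof.* (a) Let $E_n\subset B^{\mathbb N}$ consist of the sequences whose prefix of length $n$ is linked to a word with a different last letter. Put $F_n=\bigcup_{m>n}E_m$. By the ergodic theorem, $w$ occurs with frequency $N^{-p}$ in almost every sequence. By Lemma 3.1.2, almost every sequence therefore lies in only finitely many $E_m$. Thus $\mu(F_n)\to0$.

Let $m>n$. By (2.3), an entry of $G_m-G_n\otimes I$ can be nonzero only at a linked pair whose last disagreement comes after position $n$. The cylinders of both words then lie in $F_n$. Consequently $G_m-G_n=(G_m-G_n)\chi_{F_n}$ on $L^2(\mu)$. Since $0\le G_m,G_n\le J$,
$$
\|(G_m-G_n)f\|_\mu\le J\|\chi_{F_n}f\|_\mu\longrightarrow0 .
$$
This proves strong convergence.

For $f\in C_b$, the triangle inequality in $L^2(\mu_0\times\mu;\mathbb C^{B^n})$ gives
$$
\bigl|I_n(f,\mu_0)^{1/2}-I_n(f,\mu)^{1/2}\bigr|^2\le J\iint\max_{x\in B^n}|f(\sigma_xs)-f(\sigma_xs')|^2\,d\mu_0(s)\,d\mu(s').
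$$
For fixed $s,s'$, the two points stay in a compact set and differ by $R^{-n}(s-s')$. The right side thus tends to zero by dominated convergence. Hence $I_n(f,\mu_0)\to\langle f,Gf\rangle_\mu$, and (2.5) gives (1.6). If the support of $f$ has diameter less than $\delta$, then $I_n(f,\mu)=\|f\|_\mu^2$ by Lemma 2.3.1.

(b) Take $n=jq$ and $v$ as in Lemma 2.2.1. Let $f_n$ equal $v_x$ on $\sigma_x\Omega$. Then $Q_n(f_n)\ge a\theta^j$ by (2.5). The function $f_n$ is a limit in $L^2(\mu_n)$ of continuous functions bounded by $1$. So, for $1<\gamma<\theta^{1/q}$, the continuous seminorms $(\gamma^{-n}Q_n)^{1/2}$ are not uniformly bounded on the unit ball of $C_b$. The uniform boundedness principle supplies $f$. ∎

### 3.2 Renormalization

**Theorem 3.2.1.** *The following conditions are equivalent.*

(a) *The system is renormalizable.*

(b) *There are $0<c\le C<\infty$ with $c\|f\|_{\mu_n}^2\le Q_n(f)\le C\|f\|_{\mu_n}^2$ for all $n$ and all $f\in L^2(\mu_n)$.*

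(c) *Condition* (O) *holds and $\inf_n\alpha_n>0$.*

(d) *Condition* (O) *holds and $G$ has a bounded inverse.*

(e) *Conditions* (O) *and* (1.5) *hold.*

*Proof.* Assume (a) and fix $n$. Let $f$ be a trigonometric polynomial with $\|f\|_\mu=1$, and put $g=\langle f,G_nf\rangle_\mu$. The functions $T_\lambda f$ are again trigonometric polynomials. By (2.4) and (1.7), as $m\to\infty$ the limit points of $c_mQ_{n+m}(f)$ lie in $[kg,k'g]$. Those of $c_{n+m}Q_{n+m}(f)$ lie in $[k,k']$.

The sequence $c_m/c_{n+m}$ is therefore bounded, and its limit points lie in $[gk/k',\,gk'/k]$. Fix one limit point $\zeta$, which does not depend on $f$. Then $\zeta k/k'\le g\le\zeta k'/k$. Trigonometric polynomials are dense in $L^2(\mu)$, so $\beta_n\le(k'/k)^2\alpha_n$. Since $\alpha_n\le1\le\beta_n$, Lemma 2.1.1 gives (b).

Lemmas 2.1.1 and 2.2.1 show that (b) implies (c). Strong convergence shows that (c) implies (d), and (1.6) shows that (d) implies (e). Finally, (e) and (1.6) give (a) with $c_n=1$. ∎

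**Corollary 3.2.2.** *If $d=1$, the system is renormalizable if and only if* (O) *holds. If $M=N$, in any dimension, it is renormalizable if and only if $N^{-1/2}\mathcal M$ is unitary.*

*Proof.* The first statement follows from Theorem 2.4.1. If $M=N$, the matrix $V$ in (2.9) is square, so $\det G_{n+1}=(\det G_1)^{N^n}(\det G_n)^N$. Hence
$$
\alpha_n\le(\det G_n)^{1/N^n}=(\det G_1)^{n/N}.\tag{3.3}
$$
Since $G_1$ has trace $N$, we have $\det G_1<1$ unless $G_1=I$. If $G_1=I$, apply (1.4). ∎

### 3.3 Systems built from graphs

It remains to examine the condition $\inf\alpha_n>0$ when $d\ge2$. Fix an integer $R_2\ge2$ and a finite set $L'\subset R_2^{-1}\mathbb Z^{d-1}$ whose elements are distinct modulo $\mathbb Z^{d-1}$. Put
$$
u(s)=|L'|^{-1/2}\bigl(e(-\ell\cdot s)\bigr)_{\ell\in L'}.
$$

Consider a finite directed graph, with loops and multiple edges allowed. Each edge carries a letter from a finite alphabet and a digit in $\mathbb Z^{d-1}$. The *label* of a path is its sequence of letters. To any sequence $P$ of edges, with digits $q_1,\dots,q_n$, attach the unit vector
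$$
\Psi(P)=u(s_1)\otimes\dots\otimes u(s_n),\qquad s_0=0,\quad s_j=q_j+s_{j-1}/R_2 .
$$
Since $\langle u(s),u(s')\rangle$ depends only on $s-s'$, deleting a common initial part of two sequences does not change the inner product of their vectors.

A *fan* is the set of all paths with a given initial vertex and a given label. Its Gram matrix is that of the vectors $\Psi(P)$. We impose two conditions.

- (G1) Edges with the same initial vertex and the same letter have linearly independent vectors.
- (G2) Distinct paths in a fan that end at the same vertex have orthogonal vectors.

**Lemma 3.3.1.** *From a graph satisfying* (G1) *and* (G2) *one can construct a system satisfying* (O), *with $\Omega=[0,1]^d$, $\Lambda=\mathbb Z^d$ and $R$ diagonal, for which $\alpha_n$ is the least eigenvalue among the Gram matrices of nonempty fans of length at most $n$.*

*Proof.* Assign distinct powers of $3$, written $c(\cdot)$, to the vertices and the letters. Choose an integer $R_1>4\max c$, and set
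$$
R=\operatorname{diag}(R_1,R_2,\dots,R_2),\qquad L=R_1^{-1}\{0,\dots,R_1-1\}\times L' .
$$
An edge from $U$ to $U'$ with letter $\mathsf a$ and digit $q$ contributes to $B$ the point
$$
\bigl(c(\mathsf a)+R_1c(U')-c(U),\ q\bigr).
$$
By (G1), distinct edges give distinct points. Conditions (ii)–(v) are clear.

Read a word $x\in B^n$ from right to left as a sequence $P_x$ of edges $U_j\to U_j'$ with letters $\mathsf a_j$. This sequence splits into maximal paths. With the convention $c(U_0')=0$, the first coordinate of $\kappa x$ is
$$
\sum_{j=1}^nR_1^{j-1}\bigl(c(\mathsf a_j)+c(U'_{j-1})-c(U_j)\bigr)+R_1^nc(U_n').\tag{3.4}
$$
Each bracket has modulus less than $R_1/2$, so the residue of (3.4) modulo $R_1^n$ determines all the brackets. By uniqueness of balanced ternary expansions, knowing this residue is equivalent to knowing the letters, the places where the maximal paths begin, and the endpoints of these paths other than $U_n'$.

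By (2.1), $G_n(x,y)$ equals $\langle\Psi(P_x),\Psi(P_y)\rangle$ if the residues agree, and is zero otherwise. Suppose that the residues agree and that the first difference occurs before the last maximal path. Then the inner product is zero by (G2). Thus $G_n$ is a direct sum of Gram matrices of fans of length at most $n$, and every fan of length $n$ occurs. Since $\alpha_n$ is nonincreasing, this proves the assertion about $\alpha_n$. By (G1), $G_1$ is invertible, which is condition (i).

If $x\ne y$ are linked, their final vertices differ by (G2). The first coordinate of $\kappa x-\kappa y$ is then a nonzero integer. Since $\nu$ is a product measure whose first factor is Lebesgue measure on $[0,1]$, we get $\varphi(\kappa x-\kappa y)=0$. For unlinked words use (2.2). So (O) holds. ∎

### 3.4 The lower estimate in higher dimensions

Both constructions below use a factorization $u=u_0\otimes u_1$, a finite set $H$ of digits, and two digits $g_0,g_1$. These indices are read modulo $2$. Put $o=u(0)$. Let $Y_i$ be the subspace of $\mathbb C^{L'}$ obtained by restricting the $i$-th tensor factor to $u_i(0)^\perp$, and let $H_i=\{h\in H:u_i(h)\perp u_i(0)\}$. The data will have three properties.

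- (P1) For every $s$, the vectors $u(h+s)$, $h\in H$, form an orthonormal basis of $\mathbb C^{L'}$.
- (P2) If $u_i(s)=u_i(0)$, those with $h\in H_i$ form an orthonormal basis of $Y_i$.
- (P3) We have $u_{i+1}(g_i/R_2)=u_{i+1}(0)$, and $u(g_i)=\xi_io+\eta_iy_i$ with $\xi_i\ne0$, $\eta_i>0$ and $y_i$ a unit vector in $Y_i$.

**Theorem 3.4.1.** *There is a system in $\mathbb R^2$ that satisfies* (O) *and has $\alpha_n\le2^{-n/2}$. It is not renormalizable, and* (1.5) *fails for it.*

*Proof.* Take
$$
R_2=36,\quad L'=\{0,\tfrac94\}+\{0,\tfrac49,\tfrac89\},\quad H=\{0,6,\dots,30\},\quad g_0=81,\quad g_1=16,
$$
with $u_0,u_1$ corresponding to the two summands of $L'$. The residues of $H$ modulo $4$ and $9$ run through $\{0,2\}\times\{0,3,6\}$. This gives (P1) and (P2).

Next, $u_1(81)=u_1(\frac94)=u_1(0)$ and $u_0(16)=u_0(\frac49)=u_0(0)$. So (P3) holds, with
$$
|\xi_0|^2=\tfrac12,\qquad |\xi_1|^2=\tfrac19\bigl(1+2\cos\tfrac{2\pi}9\bigr)^2>\tfrac23 .\tag{3.5}
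$$

Use a single letter, six vertices $U_i,V_i,W_i$, and one edge for each digit in the following table.

| edge | digits |
|---|---|
| $U_i\to U_{i+1}$ | $0$ |
| $U_i\to V_i$ | $g_i$ |
| $V_i\to W_i$ | the elements of $H_{i+1}$ |
| $W_i\to W_i$ | the elements of $H$ |

Condition (G1) holds. Paths of equal length that first differ on leaving some $V_i$ or $W_i$ are orthogonal by (P1).

Consider the fan of length $n$ from $U_1$; the fan from $U_0$ is analogous. One path never leaves $\{U_0,U_1\}$, and its vector is $o^{\otimes n}$. The path that leaves at step $n$ ends at $V_n$, and its vector $o^{\otimes(n-1)}\otimes u(g_n)$ spans a line $\mathcal H_n$. The paths that leave at step $k<n$ end at $W_k$. By (P1)–(P3), their vectors form an orthonormal basis of
$$
\mathcal H_k=o^{\otimes(k-1)}\otimes u(g_k)\otimes Y_{k+1}\otimes(\mathbb C^{L'})^{\otimes(n-k-1)} .
$$
Since $Y_{k+1}\perp o$, we have $\mathcal H_k\perp\mathcal H_{k'}$ for $k'\ge k+2$. This proves (G2).

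Put $w_k=o^{\otimes(k-1)}\otimes y_k\otimes\dots\otimes y_n$ for $1\le k\le n+1$. Then
$$
\xi_kw_{k+1}+\eta_kw_k\in\mathcal H_k,\qquad1\le k\le n.\tag{3.6}
$$
Modulo $\sum_k\mathcal H_k$, the vector $w_{n+1}=o^{\otimes n}$ therefore equals $\prod_{k=1}^n(-\eta_k/\xi_k)\,w_1$. By (3.5), its squared distance from the span of the other vectors of the fan is at most $2^{-n/2}$. The least eigenvalue of the Gram matrix is no larger. Apply Lemma 3.3.1 and Theorem 3.2.1. ∎

A *fair-coin automaton* has a finite alphabet $\Sigma$ and finitely many states, with one initial state and a set of accepting states. Its next state is a function of the current state, the letter read, and a sign $\pm$. Let $\Pr(\mathbf a)$ be the probability of accepting the word $\mathbf a$ when the signs are independent and uniform. The *value* of the automaton is $\sup_{\mathbf a}\Pr(\mathbf a)$. These are the probabilistic automata with transition probabilities in $\{0,\frac12,1\}$. Gimbert and Oualhadj [GiOu] proved that it is undecidable whether the value equals $1$; see also [FGO].

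**Theorem 3.4.2.** *Fix $d\ge3$. No algorithm decides from $(R,B,L)$ whether a system is renormalizable, or whether it satisfies* (1.5). *This remains true for systems that satisfy* (O) *and have $\Omega=[0,1]^d$, $\Lambda=\mathbb Z^d$ and $R$ diagonal.*

*Proof.* Taking the product with the system $(2,\{0,1\},\{0,\frac12\})$ preserves (O) and each $\alpha_n$. So we may assume that $d=3$. Given a fair-coin automaton, we construct a graph for which $\inf\alpha_n=0$ exactly when the value is $1$. Theorem 3.2.1 then finishes the proof.

*Step 1: Changing the coin.* The signs available in our graph will come from the Markov chain on $[-\frac{16}7,\frac{16}7]$ that starts at $1$ and moves by
$$
s\longmapsto\pm2+\frac s8\quad\text{with probability}\quad p_\pm(s)=\frac12\Bigl(1\mp\sin\frac{\pi s}{32}\Bigr).\tag{3.7}
$$
These probabilities lie in $[\frac13,\frac23]$. The transition operator preserves odd functions. Since $|p_\pm'|\le\pi/64$, it multiplies Lipschitz constants by at most $\frac18+\frac{4\pi}{64}<\frac13$. Applying it repeatedly to $p_+-p_-$ shows that, from any state, the sign produced after $T$ intervening steps has mean of modulus at most $3^{-T}$.

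Modify the automaton by adding a waiting letter $*$ and a flag, initially lowered. On reading $*$, it raises the flag if the sign is $+$ and otherwise does nothing. On reading a letter of $\Sigma$ with the flag raised, it makes the original transition and lowers the flag. On reading such a letter with the flag lowered, it has no transition, and the run is lost. Acceptance ignores the flag. Call this automaton $\mathcal D$.

Let $p(\omega)$ be the probability that $\mathcal D$ accepts $\omega$ with signs drawn from (3.7), and put $p^*=\sup_\omega p(\omega)$. We claim that $p^*=1$ if and only if the original value is $1$.

Write
$$
\omega=*^{T_1}\mathsf a_1\cdots *^{T_j}\mathsf a_j\,*^{T},\qquad \mathbf a=\mathsf a_1\dots\mathsf a_j,\qquad \epsilon=\sum_{i=1}^j3^{-T_i}.
$$
A run survives exactly when each of the first $j$ waiting blocks contains a $+$. This has probability at least $1-\sum(2/3)^{T_i}$ and at most $\prod(1-3^{-T_i})\le\exp(-\epsilon)$. By successive conditioning, the signs used at $\mathsf a_1,\dots,\mathsf a_j$ have a joint law within $\epsilon$ of the uniform law in total variation. Hence
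$$
\Pr(\mathbf a)-\epsilon-\sum_i(2/3)^{T_i}\le p(\omega)\le\min\{\exp(-\epsilon),\ \Pr(\mathbf a)+\epsilon\}.
$$
If the value is $1$, long waiting blocks give $p^*=1$. If $p(\omega)\to1$ along a sequence of words, then $\epsilon\to0$ and $\Pr(\mathbf a)\to1$. This proves the claim.

*Step 2: The graph.* Take $R_2=8$, $L'=\{0,\frac18\}^2$ and $H=\{0,4\}^2$. Let $g_0,g_1$ be the two unit vectors. Then (P1)–(P3) hold with $|\xi_i|=\cos\frac\pi8$ and $\eta_i=\sin\frac\pi8$.

Give the edges in the preceding table a new letter $\#$, called a *mark*. Replace $V_i$ by a copy of $\mathcal D$. The edge from $U_i$ enters its initial state, and the edges to $W_i$ leave each of its accepting states. A transition of this copy with sign $\pm$ keeps its letter and receives the digit $\pm2g_i$. Finally, for each letter other than $\#$, add a loop with digit $0$ at $U_i$, and loops with all digits of $H$ at $W_i$.

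Edges with a common initial vertex and letter are orthogonal, except for the two marked edges at $U_i$, which are independent. So (G1) holds, and fans that do not start at some $U_i$ are orthonormal. By symmetry, and after deleting a common initial part, we need only consider the fan from $U_1$ with a label $\#\omega_1\#\omega_2\cdots\#\omega_m$, where no $\omega_k$ contains a mark.

Put $\theta_k=o^{\otimes|\omega_k|}$ and $\Theta_k=\bigotimes_{j\le k}(o\otimes\theta_j)$. The path that stays in $\{U_0,U_1\}$ has vector $\Theta_m$. A path that leaves at the $k$-th mark performs a run of $\mathcal D$ on $\omega_k$. In the positions of $\omega_k$, different runs give orthonormal vectors. Let $\mathcal A_k$ be the span of those given by accepting runs.

During such a run, $s_j$ is a multiple $sg_k$ whose coefficient starts at $1$ and moves as in (3.7). Moreover,
$$
|\langle o,u((\pm2+s/8)g_k)\rangle|^2=\cos^2\bigl(\pm\tfrac\pi4+\tfrac{\pi s}{64}\bigr)=p_\pm(s).
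$$
Multiplying along each run and summing over accepting runs, we obtain
$$
\operatorname{dist}(\theta_k,\mathcal A_k)^2=1-p(\omega_k).\tag{3.8}
$$

The other coordinate of $s_j$ stays zero during the run, so (P2) applies at the next mark. For $k<m$, the paths leaving at the $k$-th mark therefore give an orthonormal basis of
$$
\mathcal H_k=\Theta_{k-1}\otimes u(g_k)\otimes\mathcal A_k\otimes Y_{k+1}\otimes(\text{the full space in all later positions}).
$$
For $k=m$ they give an orthonormal basis of $\mathcal H_m=\Theta_{m-1}\otimes u(g_m)\otimes\mathcal A'_m$, where $\mathcal A_m'\supset\mathcal A_m$ is the span given by all surviving runs. Paths that leave at different marks $k,k'$ and end at the same vertex have $|k-k'|\ge2$, and then $\mathcal H_k\perp\mathcal H_{k'}$. Thus (G2) holds.

*Step 3: The case $p^*=1$.* Fix $m$, take all $\omega_k$ equal to $\omega$, and let $p(\omega)\to1$. Insert the factors $\theta_j$ into the vectors of (3.6), with $n=m$. By (3.8), the $k$-th resulting vector lies within $\sqrt{1-p(\omega)}$ of $\mathcal H_k$. The same elimination as before gives
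$$
\operatorname{dist}\Bigl(\Theta_m,\sum_k\mathcal H_k\Bigr)\le\tan^m\tfrac\pi8+C_m\sqrt{1-p(\omega)},
$$
where $C_m$ depends only on $m$. Since $m$ is arbitrary, $\inf\alpha_n=0$.

*Step 4: The case $p^*<1$.* Let $h=c\,\Theta_m+\sum_{k=1}^mh_k$ with $h_k\in\mathcal H_k$. Write $h_k=\xi_kh_k'+\eta_kh_k''$, where $h_k'$ and $h_k''$ result from replacing the factor $u(g_k)$ by $o$ and by $y_k$, respectively.

Let $\Pi_k$ be the orthogonal projection onto the tensors with factor $o$ at the first $k-1$ marks and a factor in $o^\perp$ at the $k$-th mark. With $h_0'=0$,
$$
\Pi_kh=\xi_{k-1}h_{k-1}'+\eta_kh_k'' .
$$
For $k\ge2$, look at the positions of $\omega_{k-1}$. There the first term lies in $\mathcal A_{k-1}$, while the second has the factor $\theta_{k-1}$. Projecting these positions onto $\mathcal A_{k-1}^\perp$ and using (3.8) gives
$$
\|\Pi_kh\|^2\ge(1-p^*)\sin^2\tfrac\pi8\,\|h_k\|^2 .
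$$
This inequality also holds for $k=1$.

The $\Pi_k$ have orthogonal ranges. So $\sum\|h_k\|^2\le C\|h\|^2$, with $C$ depending only on $p^*$. Also $\langle\Theta_m,h\rangle=c+\langle\Theta_m,h_m\rangle$, whence $|c|\le\|h\|+\|h_m\|$. The Gram matrices of all fans are thus bounded below by one positive constant, and $\inf\alpha_n>0$. ∎

### 3.5 Examples on the line

**Examples 3.5.1.** Unless stated otherwise, $\Omega=[0,1]$ and $\Lambda=\mathbb Z$. With $m_B(s)=N^{-1}\sum_{b\in B}e(bs)$, identity (2.4) gives
$$
Q_{n+1}(e_t)=\frac NM\sum_{\ell\in L}|m_B(t/R-\ell)|^2\,Q_n(e_{t/R-\ell}).\tag{3.9}
$$

(i) *Condition* (O) *is strictly weaker than $\alpha=\beta$.* Let $R=10$, $B=\{0,25\}$ and $L=\frac1{10}(\{0,2\}+\{0,1,4\})$. Then $m_L(25)=\frac13$, so $\alpha=\frac23$ and $\beta=\frac43$. If two words have different last letters, then $k=\kappa x-\kappa y\in25+50\mathbb Z$. In that case $m_L(k/10)$ contains the factor $1+e(k/50)=0$. Hence (O) holds and $G_n=G_1\otimes I$. The optimal bounds for $Q_n$ are $\frac23$ and $\frac43$ for every $n\ge1$, whereas (1.4) gives $(\frac23)^n$ and $(\frac43)^n$.

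(ii) *The ternary system.* Let $R=3$, $B=\{0,2\}$ and $L=\{0,\frac13\}$. Here $n_0=0$ and $G_1\ne I$, so (O) fails. The numbers $\beta_n$ grow exponentially, and $\alpha_n\le(\frac34)^{n/2}$ by (3.3). No sequence $c_n$ renormalizes this system. This confirms what was suspected in [JoPe, Examples 3.2.3(iii)].

(iii) *The standing assumptions do not imply* (1.5), *even for $d=1$.* Let $R=100$, $B=\{0,1\}$ and $L=\{0,\frac{49}{100},\frac12\}$. For $|t|\le1$, the points $t/R-\ell$ stay in $[-1,1]$. The coefficients in (3.9) then sum to at most $\frac23(1+2\sin^2\frac\pi{50})<0.7$. Hence $Q_n(1)\le0.7^n$.

(iv) *Tightness is needed for convergence.* Let $\Omega=[0,\frac12]$ and $\Lambda=\mathbb Z\setminus\{0\}$, so that (1.1) holds with $a=1$ and $A=2$. Let $R=2$, $B=\{0,3\}$ and $L=\{0,\frac12\}$. Then $G_1=I$, and (O) holds. By (3.9), $Q_{n+1}(e_{-1/3})=Q_n(e_{-2/3})$ and $Q_{n+1}(e_{-2/3})=Q_n(e_{-1/3})$. Since $Q_0(e_t)=2-|\hat\mu_0(t)|^2$, the sequence $Q_n(e_{-1/3})$ alternates between $2-9/\pi^2$ and $2-27/(4\pi^2)$.

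## References

[dDLT] J. de Dios Pont, L. Liehr and M. A. Taylor, *Cantor measures with odd base do not admit Fourier frames*, arXiv:2607.08656.

[DHL] D. E. Dutkay, J. Haussermann and C.-K. Lai, *Hadamard triples generate self-affine spectral measures*, Trans. Amer. Math. Soc. **371** (2019), 1439–1481; arXiv:1607.08024.

[DHSW] D. E. Dutkay, D. Han, Q. Sun and E. Weber, *On the Beurling dimension of exponential frames*, Adv. Math. **226** (2011), 285–297.

[DHW] D. E. Dutkay, D. Han and E. Weber, *Iterative approximations of exponential bases on fractal measures*, arXiv:1109.4669.

[FGO] N. Fijalkow, H. Gimbert and Y. Oualhadj, *Deciding the value 1 problem for probabilistic leaktight automata*, Proceedings of LICS 2012.

[FSW] X.-Y. Fu, Z.-J. Song and W.-J. Wang, *A Walsh-quotient obstruction for Fourier frames on odd reciprocal-power Bernoulli convolutions*, arXiv:2607.10547.

[GiOu] H. Gimbert and Y. Oualhadj, *Probabilistic automata on finite words: decidable and undecidable problems*, ICALP 2010, Lecture Notes in Comput. Sci. **6199**, 527–538.

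[JoPe] P. E. T. Jorgensen and S. Pedersen, *Estimates on the spectrum of fractals arising from affine iterations*, arXiv:math/0208019.

[LaWa] C.-K. Lai and Y. Wang, *Non-spectral fractal measures with Fourier frames*, J. Fractal Geom. **4** (2017), 305–327.

[LiMa] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.

[Man] H. B. Mann, *On linear relations between roots of unity*, Mathematika **12** (1965), 107–117.

[MOS] M. Müller-Olm and H. Seidl, *Computing polynomial program invariants*, Inform. Process. Lett. **91** (2004), 233–244.

[Str] R. S. Strichartz, *Fourier asymptotics of fractal measures*, J. Funct. Anal. **89** (1990), 154–187.

[Sze] E. Szemerédi, *On sets of integers containing no $k$ elements in arithmetic progression*, Acta Arith. **27** (1975), 199–245.
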